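\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,cite}
\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}{\textbf{Lemma}}[section]
\newtheorem{remark}{\textbf{Remark}}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\p}{\partial}

\begin{document}

\title{Generic Morse--Smale Property for the Cahn--Hilliard Equation with Wentzell Boundary Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cahn--Hilliard equation with Wentzell boundary condition in a fixed bounded domain of $\R^2$ or $\R^3$ that has no symmetry and whose boundary is connected and analytic. We prove that the system is Morse--Smale for an open and dense set of nonlinearities $f(u)$ independent of $x$. Thus, for a typical potential, there are finitely many equilibria, every solution converges exponentially to one of them, and all stable and unstable manifolds meet transversally. The same result is proved for the Dirichlet problem for $u_t=\Delta u-f(u)$ in every smooth bounded domain of $\R^2$ or $\R^3$ without symmetry. In these dimensions, the failure of generic transversality discovered by Pol\'a\v{c}ik can therefore occur only in symmetric domains.\\
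\textbf{Keywords}: Cahn--Hilliard equation, Wentzell boundary condition, Morse--Smale property, transversality, convergence to equilibrium.
\end{abstract}

\section{Introduction}

The subject of this paper is the global dynamics of the Cahn--Hilliard equation
\begin{equation}\label{e1}
u_t=\Delta\mu,\qquad \mu=-\Delta u+f(u)\qquad\text{in }(0,\infty)\times\Omega,
\end{equation}
with the Wentzell boundary condition
\begin{equation}\label{e2}
\Delta\mu+b\,\p_\nu\mu+c\mu=0\qquad\text{on }(0,\infty)\times\Gamma,
\end{equation}
the variational boundary condition
\begin{equation}\label{e3}
-\alpha\Delta_\parallel u+\p_\nu u+\beta u=\frac{\mu}{b}\qquad\text{on }(0,\infty)\times\Gamma,
\end{equation}
and the initial condition
\begin{equation}\label{e4}
u(0)=u_0\qquad\text{in }\Omega.
\end{equation}
Here $\Omega\subset\R^n$, $n=2,3$, is a bounded domain with smooth boundary $\Gamma$ and outer normal $\nu$. We write $\Delta_\parallel$ for the Laplace--Beltrami operator of $\Gamma$, and $\alpha,\beta,b,c$ are positive numbers.

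Equation \eqref{e1} models phase separation in a binary mixture \cite{CH}. Conditions \eqref{e2}, \eqref{e3} were proposed by Gal \cite{Gal} for a container with permeable walls. The system is a gradient flow of the free energy
\[
E(u)=\int_\Omega\Big(\frac12|\nabla u|^2+F(u)\Big)dx+\int_\Gamma\Big(\frac\alpha2|\nabla_\parallel u|^2+\frac\beta2u^2\Big)dS,\qquad F'=f.
\]
Well-posedness and the existence of an exponential attractor were proved in \cite{Gal,Gal2}. For analytic $f$, Wu \cite{Wu} showed that each solution converges to one equilibrium, at least at the rate $(1+t)^{-\theta/(1-2\theta)}$, where $\theta\in(0,\frac12)$ is an unspecified \L ojasiewicz exponent. Other boundary conditions had been treated in \cite{RH,WZ}. All these works use the method of Simon \cite{Si}.

Such results describe one trajectory at a time. They leave room for continua of equilibria, for slow convergence, and for transitions between equilibria that are destroyed by an arbitrarily small change of $F$. All three are excluded if the system is \emph{Morse--Smale}, which means that all equilibria are hyperbolic and their stable and unstable manifolds intersect transversally. This is the standard condition for structural stability on the attractor \cite{HMO}. Since a potential is never known exactly, one is led to ask whether the system is Morse--Smale for a typical potential in a given container. The mixture is homogeneous, so the perturbed nonlinearity should again depend on $u$ only. We answer this question for containers without symmetry.

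\begin{remark}
The values of $\alpha,\beta,b,c$ play no role in the proofs. We set them equal to $1$ and reuse the letters. A rigid motion is any isometry of $\R^n$, including reflections. A Killing field is an infinitesimal rigid motion, and $Zv=Z\cdot\nabla v$. Analytic means real analytic.
\end{remark}

We use the following assumptions.\\
(\textbf{F}) $f\in C^\infty(\R)$ and $\liminf_{|s|\to\infty}f'(s)>0$.\\
(\textbf{D1}) The identity is the only rigid motion that maps $\Omega$ onto itself.\\
(\textbf{D2}) $\Gamma$ is connected and analytic.

Let $\mathcal N$ be the set of functions satisfying (\textbf{F}). The phase space is described in Section 2. Our main result is the following.

\begin{theorem}\label{main}
Assume (\textbf{D1}) and (\textbf{D2}). The set $\mathcal M$ of those $f\in\mathcal N$ for which \eqref{e1}--\eqref{e4} is Morse--Smale is open and dense in the following sense.\\
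(i) If $f\in\mathcal M$, $g\in\mathcal N$ and $\|g-f\|_{C^1(\R)}$ is small enough, then $g\in\mathcal M$.\\
(ii) For all $f\in\mathcal N$, $k\in\mathbb N$ and $\varepsilon>0$ there is an analytic $g\in\mathcal M$ with $\|g-f\|_{C^k(\R)}<\varepsilon$.\\
For $f\in\mathcal M$ the stationary problem
\begin{equation}\label{sta}
-\Delta\psi+f(\psi)=0\ \text{ in }\Omega,\qquad -\Delta_\parallel\psi+\p_\nu\psi+\psi=0\ \text{ on }\Gamma
\end{equation}
has finitely many solutions, and every solution of \eqref{e1}--\eqref{e4} converges to one of them exponentially fast in each $C^k(\overline\Omega)$.
\end{theorem}

The method also applies to the problem
\begin{equation}\label{heat}
u_t=\Delta u-f(u)\ \text{ in }(0,\infty)\times\Omega,\qquad u=0\ \text{ on }(0,\infty)\times\Gamma,
\end{equation}
and there (\textbf{D2}) is not needed.

\begin{theorem}\label{main2}
Let $\Omega\subset\R^n$, $n=2,3$, be any smooth bounded domain satisfying (\textbf{D1}). Then the conclusions of Theorem \ref{main} hold for problem \eqref{heat} and its equilibria.
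\end{theorem}

Both theorems fail in a ball, see Remark \ref{ball}. We do not decide the case of a nontrivial finite symmetry group, nor whether a particular function such as $u^3-u$ belongs to $\mathcal M$.

We now compare these statements with earlier work, which mostly concerns second order equations. On an interval, transversality is automatic \cite{He85,An}, and hyperbolicity is generic with respect to $f(u)$ \cite{BC,SW}. For the circle see \cite{JR}. In higher dimensions, Brunovsk\'y and Pol\'a\v{c}ik \cite{BP} proved that the Morse--Smale property is generic among nonlinearities $f(x,u)$. Generic transversality for $f(x,u,\nabla u)$ is proved in \cite{BJR}. Hyperbolicity can also be obtained by perturbing the domain \cite{ST,He05}. For a fixed domain and nonlinearities $f(u)$, the known result on transversality is negative: Pol\'a\v{c}ik \cite{Po} constructed nontransversal connections on a disk that survive all small perturbations of $f$. We know of no previous result giving generic transversality in this class in dimension $n\ge2$, either for \eqref{heat} or for the Cahn--Hilliard equation.

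The difficulty is that a perturbation $h(u)$ cannot be localized in $x$. It sees only integrals over level sets, so the surjectivity required by the Sard--Smale theorem is not available directly. We proceed in two stages.

The first stage concerns equilibria. A degeneracy that persists for an open set of $f$ gives an integral identity on the level surfaces $\{\psi=s\}$. As $s$ varies, these surfaces obey a Hamiltonian system in which $f(s)$ acts as a control. The identity therefore propagates to the Lie algebra generated by this system. We show that this algebra is large enough to determine a level surface up to rigid motion, so the degeneracy must come from a symmetry. The use of brackets follows the idea of nonlinear observability \cite{HK}. The recovery of a surface from relations between its differential invariants is Cartan's equivalence method, see \cite{Ol}.

The second stage concerns a connecting orbit. We test the Melnikov integral with $h(s)\approx e^{iks}$ near an extreme value of the limit equilibria. By the first stage, the tail of the orbit contributes an irrational power of $k$ with a nonzero coefficient. By resolution of singularities, the rest of the orbit contributes only rational powers, so the two cannot cancel.

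The paper is organized as follows. Section 2 contains the functional setting and some general lemmas. In Section 3 we show that equilibria generically have no local symmetries. The rigidity lemma is proved in Section 4. Theorem \ref{main} is proved in Section 5 and Theorem \ref{main2} in Section 6.

\section{Preliminaries}

We start from the setting of \cite{Gal,Wu}. Let $\mathcal H=L^2(\Omega)\oplus L^2(\Gamma)$ and $V=\{v\in H^1(\Omega):v|_\Gamma\in H^1(\Gamma)\}$, with
\[
(v,w)_V=\int_\Omega\nabla v\cdot\nabla w\,dx+\int_\Gamma(\nabla_\parallel v\cdot\nabla_\parallel w+vw)\,dS.
\]
Put $Bv=-\Delta_\parallel v+\p_\nu v+v$. The pair $(\Delta,B)$ is a regular elliptic boundary problem, and
\begin{equation}\label{ell}
\|v\|_{H^{k+2}(\Omega)}\le C\big(\|\Delta v\|_{H^k(\Omega)}+\|Bv\|_{H^{k-1/2}(\Gamma)}\big),\qquad k\ge0.
\end{equation}
For $g\in\mathcal H$ let $Kg\in H^1(\Omega)$ solve $-\Delta Kg=g$ in $\Omega$ and $\p_\nu Kg+Kg=g$ on $\Gamma$. Let $X$ be the completion of $\mathcal H$ for the norm $\langle Kg,g\rangle_{\mathcal H}^{1/2}$. Let $A$ be the self-adjoint operator in $X$ defined by the form $(\cdot,\cdot)_V$, and let $X^\theta$, $\theta\in\R$, be its scale of fractional power spaces.

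We have $X^{1/2}=V$, and $X^1\subset H^3(\Omega)$ by \eqref{ell}. Hence $X^{2/3}\subset H^{5/3}(\Omega)\subset C(\overline\Omega)$. Since $\|v\|_{\mathcal H}^2\le\|v\|_X\|v\|_V$, we also have $X^{3/10}\subset\mathcal H$. Thus $(\iota g,v)_X=\int_\Omega gv\,dx$ defines a bounded map $\iota:L^2(\Omega)\to X^{-3/10}$. Problem \eqref{e1}--\eqref{e3}, in which $\mu=-Ku_t$, becomes
\begin{equation}\label{abs}
u_t+Au+\iota f(u)=0.
\end{equation}
Because $\frac23+\frac3{10}<1$, this is a semilinear parabolic equation in the sense of \cite{He81}, with base space $X^{-3/10}$ and phase space $X^{2/3}$. The solutions with data in $V$ considered in \cite{Gal,Wu} lie in this phase space for $t>0$.

\begin{lemma}\label{attr}
For $f\in\mathcal N$, equation \eqref{abs} generates a gradient semiflow with a global attractor. Each solution is smooth for $t>0$, with all derivatives bounded for $t\ge1$. The attractors are bounded in $X^{7/10}$, uniformly under small $C^1(\R)$ perturbations of $f$.
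\end{lemma}
\begin{proof}
Local solutions are smooth in $t>0$ by \cite[Section 3.4]{He81}, and then in $x$ by elliptic regularity. We have $\frac{d}{dt}E(u)=-\|u_t\|_X^2$, and $E$ is bounded below. Since $f'\ge-C$,
\[
\frac12\frac{d}{dt}\|u_t\|_X^2\le-\|u_t\|_V^2+C\|u_t\|_X\|u_t\|_V\le C\|u_t\|_X^2.
\]
By the uniform Gronwall lemma, $\|\mu\|_{H^1}\le C\|u_t\|_X$ is bounded away from $t=0$ in terms of $E(u_0)$.

Choose $s_0$ with $sf(s)>0$ for $|s|\ge s_0$, and let $w\ge0$ solve $-\Delta w=|\mu|$, $Bw=|\mu|$. Testing with $(\pm u-s_0-w)_+$ gives $|u|\le s_0+w$, which is bounded by \eqref{ell}. Now \eqref{abs} bounds $u$ in $X^{7/10}$, which embeds compactly in $X^{2/3}$. Parabolic smoothing gives the bounds on higher derivatives. Equilibria satisfy $|\psi|\le s_0$, so their energies are bounded. The remaining assertions follow from the theory of gradient systems \cite[Section 3.8]{Ha}.
\end{proof}

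For an equilibrium $\psi$ we write $L=-\Delta+f'(\psi)$, and $\cL=(L,B)$ for the corresponding self-adjoint operator in $\mathcal H$. An equation $\cL v=g$ with $g$ given in $\Omega$ means $Lv=g$, $Bv=0$. The equilibrium is hyperbolic if and only if $\ker\cL=0$. By the \emph{eigenvalues} and \emph{eigenfunctions} of $\psi$ we mean those of the self-adjoint operator $A+\iota f'(\psi)$ in $X$. They solve $\cL\chi=\lambda K\chi$, and so
\begin{equation}\label{eig}
L\chi=m,\qquad -\Delta m=\lambda\chi\quad\text{in }\Omega,\qquad\text{where }m=\lambda K\chi.
\end{equation}

Let $u$ be a connecting orbit between hyperbolic equilibria $\psi_-\ne\psi_+$, and put $A(t)=A+\iota f'(u(t))$. The adjoint linearized equation is
\begin{equation}\label{adj}
-q_t+A(t)q=0,\qquad t\in\R.
\end{equation}
We use the following standard facts, see \cite{He81,He85,BP}. Bounded solutions of \eqref{adj} decay exponentially. The unstable manifold of $\psi_-$ and the stable manifold of $\psi_+$ are transversal along $u$ if and only if \eqref{adj} has no nonzero bounded solution. The operator
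\begin{equation}\label{fred}
\p_t+A(t):\ \mathbb E=H^2(\R;X^{-1/3})\cap H^1(\R;X^{2/3})\longrightarrow\mathbb F=H^1(\R;X^{-1/3})
\end{equation}
is Fredholm, and its range is the annihilator of the bounded solutions of \eqref{adj}. In these spaces the Fredholm property follows by the usual patching argument, because the two limit operators are isomorphisms by the Fourier transform.

\begin{lemma}\label{open}
Assertion (i) and the last assertion of Theorem \ref{main} hold.
\end{lemma}
\begin{proof}
If all equilibria are hyperbolic, they are finite in number by compactness. Each solution then converges to one of them, exponentially in $X^{2/3}$, and by interpolation in every $C^k$. Each bounded entire solution is an equilibrium or a connecting orbit. Hence $f\in\mathcal M$ if and only if no bounded entire solution $u$ admits a nonzero bounded solution of \eqref{adj}.

Let $f_j\notin\mathcal M$ and $\|f_j-f\|_{C^1(\R)}\to0$, and take such pairs $(u_j,q_j)$. After a translation in time we may assume $\sup_t\|q_j(t)\|_{X^{2/3}}=1$ and $\|q_j(0)\|_{X^{2/3}}\ge\frac12$. By Lemma \ref{attr} and the variation of constants formula, a subsequence converges locally uniformly in $X^{2/3}$. The limit is a pair of the same kind for $f$, so $f\notin\mathcal M$.
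\end{proof}

The next lemma is proved by the Dirichlet quotient method of \cite{AN}.

\begin{lemma}\label{asym}
Let $u$ be a connecting orbit as above, let $\epsilon=\pm1$, and let $v\not\equiv0$ be a bounded solution of $\epsilon v_t+A(t)v=0$ on $\R$. There are $\lambda>0$ and an eigenfunction $\chi$ of $\psi_+$ with eigenvalue $\epsilon\lambda$ such that $e^{\lambda t}v-\chi\to0$ as $t\to+\infty$, uniformly on $\overline\Omega$ with all derivatives in $(x,t)$.
\end{lemma}
\begin{proof}
Put $\hat v=v/\|v\|_X$ and $\mathcal Q=(A(t)\hat v,\hat v)_X$. Then $(\log\|v\|_X)'=-\epsilon\mathcal Q$ and
\[
\mathcal Q'=-2\epsilon\|(A(t)-\mathcal Q)\hat v\|_X^2+\int_\Omega f''(u)u_t\,\hat v^2\,dx.
\]
For a suitable $C_0$ we have $1+\|\hat v\|_V^2\le2(\mathcal Q+C_0)$, so the integral is $O(e^{-\delta|t|})(\mathcal Q+C_0)$ for some $\delta>0$. It follows that $v$ never vanishes and that $\mathcal Q$ has a limit at $+\infty$. The limit is finite. For $\epsilon=-1$ this is because $v$ is bounded.

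Hence $\|(A(t)-\mathcal Q)\hat v\|_X^2$ is integrable near $+\infty$, and by compactness the limit is an eigenvalue $\epsilon\lambda$ of $\psi_+$. Boundedness and hyperbolicity give $\lambda>0$. Both $\|v\|_X$ and $\|v\|_V$ have the form $e^{-(\lambda+o(1))t}$. Thus $w=e^{\lambda t}v$ grows subexponentially and satisfies
\[
\epsilon w_t+(A+\iota f'(\psi_+)-\epsilon\lambda)w=O(e^{-\delta t/2})\quad\text{in }X^{-1/2}.
\]
Its component in the eigenspace converges exponentially to some $\chi$, and the complementary component decays exponentially in $X$. The lower bound on $\|v\|_X$ shows that $\chi\ne0$. By parabolic smoothing all derivatives of $w$ are bounded for $t\ge0$, and interpolation completes the proof.
\end{proof}

\begin{lemma}\label{ana}
If $f$ is analytic, then solutions are analytic in $(x,t)\in\Omega\times(0,\infty)$. If $\Gamma$ is analytic too, they are analytic up to $\Gamma$. In particular this holds for equilibria.
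\end{lemma}
\begin{proof}
By \cite[Corollary 3.4.6]{He81}, $u$ extends holomorphically to complex times $t+it'$. By elliptic regularity, $u$ and $\mu=-Ku_t$ are smooth in $(x,t,t')$. Both are annihilated by $D=\p_t^2+\p_{t'}^2$, so
\begin{align*}
(\Delta+D)u&=f(u)-\mu,& (\Delta+D)\mu&=u_t&&\text{in }\Omega,\\
(\Delta_\parallel+D)u&=\p_\nu u+u-\mu,& \p_\nu\mu+u_t&=-\mu&&\text{on }\Gamma.
\end{align*}
This is an analytic elliptic system for the real and imaginary parts. Its principal boundary symbol is triangular, with a Dirichlet condition for $u$ and a Neumann condition for $\mu$, so the complementing condition holds. Smooth solutions of such systems are analytic in the interior and up to an analytic boundary \cite[Chapter 6]{Mo}.
\end{proof}

We now fix the space of perturbations. By Whitney's approximation theorem \cite{Wh}, it suffices to prove Theorem \ref{main}(ii) near an analytic $f_0\in\mathcal N$. Let $\cF$ be the space of functions that are continuous on $\{|\mathrm{Im}\,s|\le1\}$, holomorphic inside, real on $\R$, and tend to zero at infinity. With the supremum norm it is a separable Banach space, continuously embedded in each $C^k(\R)$. It contains the functions $s^je^{-s^2}$, so it is dense in $C^k(J)$ for every compact interval $J$. Moreover $f_0+\cF\subset\mathcal N$.

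From now on $f\in f_0+\cF$ and $f(0)\ne0$, the latter being an open and dense condition. The letter $\cU$ denotes a nonempty open set of such $f$. \emph{Generic} means outside a meager set. We shall prove that a generic $f$ belongs to $\mathcal M$.

\begin{lemma}\label{sec}
Let $G_i(f,y)$ be countably many smooth real functions on an open subset of $\cU\times\R^d$, analytic in $y$ for each $f$. Suppose that the set of $f$ for which they have a common zero is not meager. Then there is a smooth map $f\mapsto y_f$ on a nonempty open set such that $G_i(f,y_f)=0$ for all $i$.
\end{lemma}
\begin{proof}
We use induction on $d$. By separability we may assume that the domain is the product of $\cU$ and a ball. The set of $f$ for which all $G_i(f,\cdot)$ vanish identically is closed. If it has an interior point we are done, and this covers $d=0$. Otherwise we discard it.

At each remaining common zero, analyticity gives $i$ and a multi-index $\gamma$ with $\p_y^\gamma G_i=0$ and $\nabla_y\p_y^\gamma G_i\ne0$. These zeros therefore lie on countably many graphs $y_j=\theta(f,y')$, with $\theta$ smooth, and analytic in $y'\in\R^{d-1}$. The zeros on one of the graphs project onto a non-meager set. We apply the induction hypothesis on that graph.
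\end{proof}

\section{Stationary Problem}

In Sections 3--5 we assume (\textbf{D1}) and (\textbf{D2}). A \emph{branch} is a smooth map $f\mapsto\psi_f$ from $\cU$ into $H^2(\Omega)$, hence into every $H^k(\Omega)$, whose values solve \eqref{sta}. A dot denotes the derivative with respect to $f$ in a direction $h\in\cF$. Thus
\begin{equation}\label{dot}
\cL\dot\psi=-h(\psi).
\end{equation}
Note that $L(Z\psi)=0$ for every Killing field $Z$.

Since $f(0)\ne0$, no equilibrium is constant. A positive maximum cannot be attained on $\Gamma$, since there we would have $B\psi>0$. The same applies to a negative minimum. Hence
\begin{equation}\label{max}
\max_\Gamma|\psi|<\max_{\overline\Omega}|\psi|.
\end{equation}
An \emph{interior level} of $\psi$ is a regular value that is attained in $\Omega$ but not on $\Gamma$. By \eqref{max} and Sard's theorem, the interior levels form a nonempty open set.

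Our aim in this section is to show that a persistent local symmetry of an equilibrium must be a symmetry of $\Omega$. The following lemma allows us to detect the boundary.

\begin{lemma}\label{bdry}
Let $\psi$ be a branch, fix $f$, and let $y\in\Gamma$ satisfy $\nabla_\parallel\psi(y)\ne0$. Let $W$ be a smooth vector field on a ball $O$ about $y$, transversal to $\Gamma$, with $W\psi=0$. Let $J$ be a compact interval containing the range of $\psi$. Then the estimate
\begin{equation}\label{West}
\|W\dot\psi\|_{H^3(\Omega\cap O)}\le C\|h\|_{C^1(J)}
\end{equation}
cannot hold for all $h$ in a subspace of $\cF$ of finite codimension.
\end{lemma}
\begin{proof}
Suppose that it does. We may add the conditions $\dot\psi\perp\ker\cL$. Then \eqref{dot} and the equation $B\dot\psi=0$ on $\Gamma$ give
\begin{equation}\label{H3}
\|\dot\psi\|_{H^3(\Omega)}+\|\dot\psi\|_{H^{7/2}(\Gamma)}\le C\|h\|_{C^1(J)}.
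\end{equation}
On $\Gamma\cap O$, the function $\Delta\dot\psi$ is a combination of tangential derivatives of $\dot\psi$ of order at most two and derivatives of $W\dot\psi$ of order at most one. By \eqref{West} and \eqref{H3}, $h(\psi)=\Delta\dot\psi-f'(\psi)\dot\psi$ is therefore bounded in $H^{3/2}$ on $\Gamma$ near $y$. There $\psi$ can be used as a coordinate, so $\|h\|_{H^{3/2}(J')}\le C\|h\|_{C^1(J)}$ for some interval $J'$.

Consequently the restriction map $C^1(J)\to H^1(J')$ is compact on a closed subspace of finite codimension, and hence compact. The sequence $j^{-1}\sin js$ shows that it is not.
\end{proof}

We call equilibria $\psi,\tilde\psi$ \emph{congruent by $R$} if $R$ is a rigid motion and $\tilde\psi=\psi\circ R$ on a nonempty open subset of $\Omega\cap R^{-1}\Omega$.

\begin{lemma}\label{cong}
Let $\psi,\tilde\psi$ be branches on $\cU$, possibly equal. For generic $f\in\cU$, they are not congruent by any $R\ne\id$.
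\end{lemma}
\begin{proof}
Suppose the contrary. We apply Lemma \ref{sec} to the equations $\tilde\psi_f(x_i)=\psi_f(Rx_i)$, where the $x_i$ are dense in a rational ball. We obtain a smooth family $R_f\ne\id$ with $\tilde\psi_f=\psi_f\circ R_f$ on a fixed ball.

Fix $f$ and put $R=R_f$, $\Omega'=R^{-1}\Omega$, $\Gamma'=R^{-1}\Gamma$. Let $D$ be the component of $\Omega\cap\Omega'$ that contains the ball. By analyticity $\tilde\psi=\psi\circ R$ in $D$, and $\dot{\tilde\psi}=\dot\psi\circ R$ in $D$ whenever $\dot R=0$. The domains $\Omega$ and $\Omega'$ are different by (\textbf{D1}) and have the same volume, so neither contains the other. Hence $S=\p D\cap\Omega$ is a nonempty open subset of $\Gamma'$.

Suppose that $\psi$ is not constant on $\Gamma$. By (\textbf{D2}) and Lemma \ref{ana} there is $y\in RS$ with $\nabla_\parallel\psi(y)\ne0$. Restrict $h$ by $\dot R=0$ and by requiring $\dot{\tilde\psi}$ to be orthogonal to the kernel at $\tilde\psi$. Then $\psi$ and $\dot\psi$ extend across $\Gamma$ near $y$ as $\tilde\psi\circ R^{-1}$ and $\dot{\tilde\psi}\circ R^{-1}$. For $J$ large, the second extension is bounded in $H^3$ by $C\|h\|_{C^1(J)}$. Take $W$ as in Lemma \ref{bdry}. Since $Wh(\psi)=0$,
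\begin{equation}\label{comm}
\Delta(W\dot\psi)=[\Delta,W]\dot\psi+f'(\psi)W\dot\psi,
\end{equation}
and the right side is bounded in $H^1$. The interior elliptic estimate gives \eqref{West}, a contradiction. Thus $\psi$ is constant on $\Gamma$, and by symmetry so is $\tilde\psi$.

We cannot have $S=\Gamma'$. Otherwise the connected unbounded set $\R^n\setminus\Omega$ would miss $\Gamma'$, which would force $\Omega'\subset\Omega$. So $S$ has a relative boundary point $y\in\Gamma'$, and $y\in\Gamma\cap\p D$. Near $y$ the functions $\tilde\psi$ and $\psi\circ R$ have a common analytic extension $w$. On both $\Gamma$ and $\Gamma'$ we have $w=c$ and $\p_\nu w=-c$, where $c=w(y)$.

If $c\ne0$, both hypersurfaces coincide near $y$ with the regular level set $\{w=c\}$. If $c=0$, both lie in $\{\nabla w=0\}$. Near $y$ this set is contained in one smooth hypersurface, because $\Delta w(y)=f(0)\ne0$. In either case $\Gamma=\Gamma'$ near $y$. This is impossible, since $y\in\overline S$ and $S\subset\Gamma'\setminus\Gamma$.
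\end{proof}

We also need an infinitesimal version.

\begin{lemma}\label{kill}
Let $\psi$ be a branch on $\cU$. There is no smooth family of Killing fields $Z_f\ne0$ such that $B(Z_f\psi_f)=0$ for all $f\in\cU$.
\end{lemma}
\begin{proof}
Suppose that there is one. By (\textbf{D1}) and (\textbf{D2}), $Z_\nu=Z_f\cdot\nu$ is nonzero on a dense open subset of $\Gamma$.

If some $\psi_f$ is not constant on $\Gamma$, choose $y\in\Gamma$ with $Z_\nu(y)\ne0$ and $\nabla_\parallel\psi(y)\ne0$. Restrict $h$ by $\dot Z=0$ and $\dot\psi\perp\ker\cL$. Then \eqref{H3} holds and $B(Z\dot\psi)=0$. As $\p_\nu(Z\dot\psi)$ is bounded in $H^{1/2}(\Gamma)$, this bounds $Z\dot\psi$ in $H^{5/2}(\Gamma)$. Together with \eqref{H3}, it bounds the full gradient of $\dot\psi$ in $H^{5/2}$ on $\Gamma$ near $y$. The local Dirichlet estimate for \eqref{comm} now gives \eqref{West}, a contradiction.

Thus $\psi_f=c_f$ on $\Gamma$ for all $f$. Let $\kappa_\Gamma$ be the sum of the principal curvatures of $\Gamma$. On $\Gamma$ we have $\nabla\psi=-c\nu$ and $\nabla^2\psi\,\nu=(f(c)+c\kappa_\Gamma)\nu$. The condition $B(Z\psi)=0$ becomes
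\[
c\,(-\Delta_\parallel-\kappa_\Gamma+1)Z_\nu=f(c)Z_\nu.
\]
So $c\ne0$, and $f(c_f)/c_f$ is an eigenvalue of a fixed elliptic operator on $\Gamma$. It is therefore locally equal to a constant $\lambda_0$, and differentiation gives $h(c)=(\lambda_0-f'(c))\dot c$.

By \eqref{dot} and density, each $\varphi\in\ker\cL$ satisfies $\int_\Omega g(\psi)\varphi\,dx=0$ for all continuous $g$. In particular $\int_\Gamma\varphi\,dS=-\int_\Omega f'(\psi)\varphi\,dx=0$. Hence $\dot c$, which is the mean of $\dot\psi$ over $\Gamma$, does not depend on the kernel component of $\dot\psi$. We obtain $|h(c)|\le C\|h(\psi)\|_{L^2(\Omega)}$ for all $h\in\cF$. This is false, since $\{\psi=c\}$ has measure zero.
\end{proof}

\section{Rigidity of Persistent Identities}

Let $\psi$ be a branch on $\cU$. We also allow a pair of branches that are distinct for every $f$, and regard it as one function $\psi$ on two disjoint copies of $\Omega$. Such a pair still satisfies \eqref{max}. We call $\psi$ \emph{asymmetric at $f$} if no two of its members, equal or not, are congruent by an $R\ne\id$. By Lemma \ref{cong} this is true for generic $f$.

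Each degeneracy met in Section 5 will produce functions $\zeta$ and $\Theta$, depending on $f$, such that
\begin{gather}
\cL\zeta=-f''(\psi)\Theta+T,\label{zeta}\\
\int_\Omega\big(h(\psi)\zeta+h'(\psi)\Theta\big)dx=0\qquad\text{for all }f\in\cU,\ h\in\cF.\label{pers}
\end{gather}
Here $T$ is a combination of Dirac masses and their first derivatives at finitely many points of $\Omega$, called poles. The function $\Theta=\sum_{i,j=1}^2c_{ij}\chi_i\chi_j$, with constants $c_{ij}=c_{ji}$, is of one of three types.
\begin{itemize}
\item[(I)] $\Theta=0$. In this case we put $\chi_1=\chi_2=0$ and $c_{ij}=0$.
\item[(II)] $\Theta=\chi_1\chi_2$ and $\lambda_1=\lambda_2\ne0$. Here $\chi_1$ is an eigenfunction with eigenvalue $\lambda_1$. The function $\chi_2$ is either another one or a solution of $(\cL-\lambda_2K)\chi_2=\delta_x$, where $x$ is a pole.
\item[(III)] $\Theta=\chi_1^2+r\chi_2^2$, where $r>0$ and the $\chi_i$ are eigenfunctions with eigenvalues $\lambda_i\ne0$.
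\end{itemize}
Equations with singular sources are understood by transposition. The eigenfunctions, the $\lambda_i$, the poles and the coefficients of $T$ are assumed smooth in $f$. The singular solutions are assumed smooth in $(f,x)$ away from the poles, and $C^1$ in $f$ with values in $H^k(\Omega)'$ for large $k$. This is automatic in our applications, where they come from inverting smooth families of elliptic operators with kernels of constant dimension.

We work near a given $f$. After shrinking $\cU$, choose an open interval $I$ whose closure consists of interior levels not attained at the poles. Near $\psi^{-1}(\overline I)$, and for small $\tau=(\tau_0,\tau_1,\tau_2)$, put
\[
U=\psi+\tau_0\zeta+\tau_1\chi_1+\tau_2\chi_2,\qquad M=-\Delta U+f(U),\qquad
\Lambda=\p_0+\sum_{i,j=1}^2c_{ij}\p_i\p_j.
\]
In this section $\p_i=\p/\p\tau_i$, and derivatives in $\tau$ are evaluated at $\tau=0$. By \eqref{eig} and \eqref{zeta},
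\begin{equation}\label{Mj}
M|_{\tau=0}=0,\qquad \p_iM=m_i:=L\chi_i\quad(i=1,2),\qquad \Lambda M=0.
\end{equation}

On the closed hypersurface $\Sigma=\{U=s\}$, $s\in I$, let $p=|\nabla U|^2$ and $N=\nabla U/\sqrt p$. Let $\II$ be the second fundamental form, given by the tangential derivative of $N$, and let $\kappa=\mathrm{tr}\,\II$. As $s$ increases, $\Sigma$ moves with normal velocity $p^{-1/2}$. Since $\Delta U=\nabla^2U(N,N)+\kappa\sqrt p$, along the normal trajectories we have
\begin{equation}\label{flow}
\frac{dp}{ds}=2f(s)-2M-2\kappa\sqrt p.
\end{equation}

A \emph{local functional} is an integral $\cT=\int_\Sigma\omega\,dS$ whose density is a smooth function, invariant under rigid motions, of finitely many derivatives of the oriented hypersurface $\Sigma$ and of the functions $p>0$, $M$, $\p_NM$ on $\Sigma$. The density does not contain $f$ explicitly. After evaluation on $\{U=s\}$, $\Lambda\cT$ is a function of $(f,s)$. The first step is to show that $f(s)$ can be varied independently of such functions.

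\begin{lemma}\label{sep}
If $\cT_0,\cT_1$ are local functionals and $\Lambda\cT_0+f(s)\Lambda\cT_1=0$ on $\cU\times I$, then $\Lambda\cT_0=\Lambda\cT_1=0$ on $\cU\times I$.
\end{lemma}
\begin{proof}
Suppose that, for some $f$, the function $\Lambda\cT_1$ has no zero on a compact interval $I'\subset I$. Let $\cF'$ be the space of directions $h$ for which the $\lambda_i$, the poles and the coefficients of $T$ have zero derivative, and $\dot\psi,\dot\chi_i,\dot\zeta$ are orthogonal to the kernels of the respective operators. Its codimension $d$ is finite.

Take $d+1$ bump functions of height one, with disjoint supports in $I'$ of length at most $1/j$. Approximate them within $1/j$ in $C^j([-j,j])$ by elements of $\cF$. Some combination $h=h_j$ of the approximations, with largest coefficient of modulus one, lies in $\cF'$. As $j\to\infty$,
\begin{equation}\label{hj}
\max_{I'}|h|\to1,\qquad h\to0\ \text{ in }L^2_{loc}(\R)\text{ and in }C^\infty(\R\setminus I').
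\end{equation}
We shall prove that $(\Lambda\cT)^{\textstyle\cdot}\to0$ uniformly on $I'$ for every local functional $\cT$. Differentiating the hypothesis then gives $h(s)\Lambda\cT_1\to0$ uniformly on $I'$, contrary to \eqref{hj}.

By \eqref{dot}, $\dot\psi\to0$ in $H^2(\Omega)$, and in $C^\infty$ near the poles. Moreover
\begin{align*}
(\cL-\lambda_iK)\dot\chi_i&=-\big(h'(\psi)+f''(\psi)\dot\psi\big)\chi_i,\\
\cL\dot\zeta&=-\big(h'(\psi)+f''(\psi)\dot\psi\big)\zeta-\big(h''(\psi)+f'''(\psi)\dot\psi\big)\Theta-f''(\psi)\dot\Theta.
\end{align*}
By transposition of the elliptic estimates, the first equation gives $\dot\chi_i\to0$ in $H^k(\Omega)'$ for large $k$. If $\chi_i$ is an eigenfunction, the convergence also holds in $C^\infty$ near the poles. Each product in $\Theta$ has at most one singular factor, so the second equation gives $\dot\zeta\to0$ in $H^k(\Omega)'$.

Choose diffeomorphisms $\Phi_\tau:\Sigma_0\times I\to\{U\in I\}$, smooth in $\tau$, with $U(\Phi_\tau(y,s))=s$. We use $\Phi_0$ to view $(y,s)$ as coordinates. Say that a sequence $w$ belongs to $\mathcal E_l$, $l\in\mathbb Z$, if $\int_{\Sigma_0}w\phi\,dy\to0$ in $H^l_{loc}(I)$ for every smooth $\phi(y,s)$. This class is preserved by smooth multipliers and by derivatives in $y$, while $\p_s$ maps it into $\mathcal E_{l-1}$. Let $P$ be a second order operator in which the coefficient of $\p_s^2$ does not vanish. Solving for $\p_s^2w$ and gaining one derivative at a time, we see that
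\begin{equation}\label{gain}
w\in\mathcal E_{l'}\text{ for some }l',\quad Pw\in\mathcal E_l\qquad\Longrightarrow\qquad w\in\mathcal E_{l+2}.
\end{equation}
By the previous paragraph, every sequence below belongs to some $\mathcal E_{l'}$. We have $h\in\mathcal E_0$, so $\dot\psi\in\mathcal E_2$. Since $L\dot\chi_i-\dot m_i\in\mathcal E_{-1}$ and $-\Delta\dot m_i=\lambda_i\dot\chi_i$, iteration of \eqref{gain} gives $\dot\chi_i\in\mathcal E_1$ and $\dot m_i\in\mathcal E_3$.

Put $w=\dot U\circ\Phi_\tau$ and $\tilde w=\dot M\circ\Phi_\tau$. By \eqref{Mj},
\[
\tilde w|_{\tau=0}=0,\qquad\p_i\tilde w=\dot m_i\quad(i=1,2),\qquad\Lambda\tilde w=2\sum c_{ij}\,\p_i\Phi\cdot\nabla\dot m_j,
\]
and all of these belong to $\mathcal E_2$. Next, $P_\tau w=\tilde w-h(s)$, where $P_\tau$ is the pullback of $-\Delta+f'(U)$. The term $h(s)$ does not depend on $\tau$. Applying first $\p_1,\p_2$ and then $\Lambda$ to this equation, and using \eqref{gain}, we find that $w|_{\tau=0}$, $\p_1w$, $\p_2w$ and $\Lambda w$ belong to $\mathcal E_2$.

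Finally, integration by parts on $\Sigma_0$ gives
\[
\dot\cT=\int_{\Sigma_0}(\phi_0w+\phi_1\p_sw+\phi_2\tilde w+\phi_3\p_s\tilde w)\,dy,
\]
with smooth $\phi_i(y,s,\tau)$ independent of $h$. By the Leibniz rule $\Lambda\dot\cT\to0$ in $H^1_{loc}(I)$, hence uniformly on $I'$.
\end{proof}

Now consider local functionals $\cS$ that depend only on $(\Sigma,p)$. If $\Sigma$ moves with normal velocity $\xi$ and $p$ changes at the rate $\pi$ along the normal trajectories, the derivative of $\cS$ has the form $\int_\Sigma(\cS_\Sigma\,\xi+\cS_p\,\pi)\,dS$. Define
\[
\{\cS,\cT\}=\int_\Sigma(\cS_\Sigma\cT_p-\cS_p\cT_\Sigma)\,dS.
\]
This bracket satisfies the Jacobi identity. To see this, write nearby hypersurfaces as normal graphs over a fixed one, and take as coordinates $p$ and the volume under the graph per unit area of the base. Passing from normal to vertical derivatives of $p$ changes $\cS_\Sigma$ by a multiple of $\cS_p$, which cancels in the bracket. So in these coordinates the bracket is the canonical one.

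For a density $a$ that depends only on $\Sigma$, put $\delta a=(\int a\,dS)_\Sigma$. Thus $\delta1=\kappa$. Let $\fA$ be the smallest algebra of such densities that contains $1$ and is closed under $\delta$.

\begin{lemma}\label{lie}
Assume \eqref{zeta} and \eqref{pers}. For all $a_1,\dots,a_l\in\fA$ and every smooth function $k$,
\[
\Lambda\int_\Sigma k(p,a_1,\dots,a_l)\,dS=0\qquad\text{on }\cU\times I.
\]
\end{lemma}
\begin{proof}
Let $\cJ$ be the space of local functionals $\cS(\Sigma,p)$ with $\Lambda\cS=0$ on $\cU\times I$. Write $H[k]=\int_\Sigma k(p)\,dS$, so that $H[k]_\Sigma=\kappa k(p)$ and $H[k]_p=k'(p)$. Let $\cY\cS$ denote the derivative of $\cS$ under the addition of a constant to $p$.

By density, \eqref{pers} holds for $h=g'$ with $g\in C_c^\infty(I)$. It then states that $\Lambda\int g(U)\,dx=0$. By the coarea formula, $H[p^{-1/2}]\in\cJ$.

By \eqref{flow},
\begin{equation}\label{ds}
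\p_s\cS=\cX\cS+2f(s)\,\cY\cS,\qquad\text{where }\ \cX\cS=\{\cS,H[2\sqrt p]\}-2\int_\Sigma\cS_pM\,dS.
\end{equation}
Let $\cS\in\cJ$. Lemma \ref{sep} gives $\cY\cS\in\cJ$ and $\Lambda\cX\cS=0$, and therefore also $\Lambda\cX\cY\cS=0$. The functional $\cX\cS$ depends only on $\Sigma$, $p$ and $M$. Since $dM/ds=p^{-1/2}\p_NM$, the derivative $\p_s\cX\cS$ is the sum of $2f(s)\cY\cX\cS$ and a local functional. A second application of Lemma \ref{sep} gives $\Lambda\cY\cX\cS=0$. Hence
\[
\{\cS,H[p^{-1/2}]\}=\cY\cX\cS-\cX\cY\cS\in\cJ.
\]

Let $\mathcal G=\{\cT\in\cJ:\{\cS,\cT\}\in\cJ\text{ for all }\cS\in\cJ\}$. By the Jacobi identity $\mathcal G$ is a Lie algebra. We have just shown that it contains $H[p^{-1/2}]$. It is invariant under $\cY$, which is a derivation of the bracket. So it contains all $H[p^{-1/2-j}]$, $j\ge0$. These powers span a dense subspace of $C^\infty$ on each compact interval of $(0,\infty)$, and therefore $H[k]\in\mathcal G$ for all smooth $k$.

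Let $\fA'$ be the space of densities $a$, depending only on $\Sigma$, such that $\int p^ja\,dS\in\mathcal G$ for all $j\ge0$. Then $1\in\fA'$. The formula
\[
\Big\{\int b\,dS,\int p^{j+1}a\,dS\Big\}=(j+1)\int p^ja\,\delta b\,dS
\]
shows that $a\,\delta b\in\fA'$ whenever $a,b\in\fA'$. The algebra generated by $1$ and $\delta\fA'$ thus lies in $\fA'$ and is closed under $\delta$. So $\fA\subset\fA'$. This proves the lemma for polynomial $k$, and the general case follows by approximation in $C^2$.
\end{proof}

We next show that $\fA$ is large. In the next two lemmas, and whenever they act on elements of $\fA$, $\nabla$ and $\Delta$ are the operators of $\Sigma$. Let $a'[\xi]$ be the linearization of a density $a$ under the normal velocity $\xi$, and put $\p_ra=a'[1]$. We recall that
\begin{equation}\label{var}
\kappa'[\xi]=-\Delta\xi-|\II|^2\xi,\qquad
\p_r|\nabla b|^2=2\nabla b\cdot\nabla\p_rb-2\,\II(\nabla b,\nabla b).
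\end{equation}

\begin{lemma}\label{alg}
The algebra $\fA$ is closed under $\p_r$ and contains $\kappa$, $|\II|^2$ and $\Delta\kappa$. If $b\in\fA$, then $|\nabla b|^{2d}\in\fA$ for every sufficiently large power of two $d$.
\end{lemma}
\begin{proof}
If $a\in\delta\fA$, then $a'$ is formally self-adjoint, by the symmetry of second variations. Hence $\p_ra=\delta a-\kappa a\in\fA$. Such elements generate $\fA$ and $\p_r$ is a derivation, so $\fA$ is closed under $\p_r$. In particular $|\II|^2=-\p_r\kappa\in\fA$.

Define $a_1=\kappa$ and
\[
a_{2d}=\tfrac12\delta(a_d^2)=a_d'[a_d]+\tfrac12\kappa a_d^2.
\]
The formula for $a_2$ shows that $\Delta\kappa\in\fA$. By induction, $a_d-(-\Delta)^{d-1}\kappa$ involves at most $2d-1$ derivatives of the hypersurface. So $a_d'$ has principal part $(-\Delta)^d$.

Take $d$ so large that $b'$ has order at most $2d-2$. For each polynomial $g$,
\[
\delta(a_d\,g(b))-\kappa a_d\,g(b)=a_d'[g(b)]+(b')^*[a_d\,g'(b)]=\sum_{i=0}^{2d}\gamma_i\,g^{(i)}(b)
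\]
belongs to $\fA$. The densities $\gamma_i$ do not depend on $g$, and $\gamma_{2d}=(-1)^d|\nabla b|^{2d}$. Taking $g(b)=1,b,b^2,\dots$ in turn shows that every $\gamma_i$ belongs to $\fA$.
\end{proof}

\begin{lemma}\label{rank}
Fix $f$, and suppose that no Killing field $Z\ne0$ annihilates $\psi$ on an open set. Let $\Sigma_s$, $s\in I$, be a continuous family of components of $\{\psi=s\}$. Then there are $s\in I$ and $b_1,\dots,b_{n-1}\in\fA$ that form a coordinate system near some point of $\Sigma_s$.
\end{lemma}
\begin{proof}
Suppose not. We first show that each $\Sigma_s$ is invariant under a one-parameter group of rotations. If $\kappa$ is constant, then $\Sigma_s$ is a circle or, by Alexandrov's theorem, a sphere. Otherwise $n=3$, and near a point where $\nabla\kappa\ne0$ every element of $\fA$ is a function of $\kappa$. By Lemma \ref{alg} and \eqref{var}, so are $|\nabla\kappa|$, $\Delta\kappa$, $|\II|^2$ and $\II(\nabla\kappa,\nabla\kappa)$.

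The first two facts give coordinates in which the metric is $d\sigma^2+\rho(\sigma)^2d\theta^2$ and $\kappa=\kappa(\sigma)$. The other two show that the coefficients of $\II$ depend only on $\sigma$. By Bonnet's uniqueness theorem, $\p_\theta$ is the restriction of a Killing field. By analyticity this field is tangent to all of $\Sigma_s$. It is a rotation because $\Sigma_s$ is compact.

On a subinterval of $I$ the space of Killing fields tangent to $\Sigma_s$ has constant dimension. There we may write $\Sigma_s=R_s\hat\Sigma_s$, where $R_s$ is a smooth family of rigid motions and all $\hat\Sigma_s$ are invariant under the same rotation group, with angle $\theta$. Near a nontrivial orbit, parametrize $\Sigma_s$ by $x=R_s\hat x$ with $\hat x$ equivariant. The components of $\p_sx$ in the frame formed by the coordinate vectors and $N$ are trigonometric polynomials in $\theta$ of degree at most one.

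Thus $\xi=p^{-1/2}=\p_sx\cdot N$ has degree at most one, and its derivative along the normal trajectories has degree at most two. On the other hand, \eqref{flow} with $M=0$ gives
\[
\frac{d\xi}{ds}=-f(s)\xi^3+\kappa\xi^2,
\]
and $\kappa$ does not depend on $\theta$. At a level with $f(s)\ne0$, the third harmonic of $\xi^3$ must vanish, so $\xi$ does not depend on $\theta$. The Cauchy data of $\psi$ on this piece of $\Sigma_s$ are then invariant under the rotations. By uniqueness in the analytic Cauchy problem, so is $\psi$ near the piece. This contradicts the hypothesis.
\end{proof}

We can now prove the main lemma. Part (ii) will be used only in Section 6.

\begin{lemma}\label{rigid}
Assume \eqref{zeta} and \eqref{pers}, and fix $f\in\cU$.\\
(i) If $\psi$ is asymmetric at $f$, then types (II) and (III) cannot occur. For type (I), there is a Killing field $Z$ such that $\zeta=Z\psi$ on a nonempty open set.\\
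(ii) Let $\psi$ be a single branch with $Z\psi\not\equiv0$ for all Killing fields $Z\ne0$, and let $\Theta$ be of type (I). Let $P\subset\Omega$ be an open set that contains a component of $\{\psi=s\}$ for an interior level $s$. Then there are rigid motions $R_1=\id,R_2,\dots,R_l$ and a Killing field $Z$ such that, on a nonempty open subset of $P$,
\[
\psi\circ R_j=\psi\quad(1\le j\le l),\qquad\sum_{j=1}^l\zeta\circ R_j=Z\psi.
\]
\end{lemma}
\begin{proof}
In both cases Lemma \ref{rank} applies. It gives a level $s_0$, a component $\Sigma_{s_0}$, which in case (ii) we take inside $P$, and a map $b=(b_1,\dots,b_{n-1})$. By Sard's theorem and compactness, there is a ball $Q\subset b(\Sigma_{s_0})$ over which $b:\{\psi=s_0\}\to\R^{n-1}$ is a finite covering. Denote its sheets by $O_1\subset\Sigma_{s_0},O_2,\dots$.

With $d$ as in Lemma \ref{alg}, let $a$ be the vector whose entries are $p$ and
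\[
|\nabla\beta|^{2d},\quad\p_r|\nabla\beta|^{2d},\quad\p_r\beta\qquad\text{for }\beta=b_i+b_j,\ 1\le i\le j\le n-1.
\]
On $O_j$ we have $a=G_j(b)$. By \eqref{var} and polarization, $p$ and both fundamental forms of $O_j$, in the coordinates $b$, are given by universal smooth functions of $G_j$ and its first derivatives.

After shrinking $Q$ and renumbering, we have $G_1=\dots=G_l$, while the graphs of the other $G_j$ are at positive distance from that of $G_1$. By Bonnet's theorem there are rigid motions $R_j$, $j\le l$, that map $O_1$ to $O_j$ and preserve $N$ and $p$. Uniqueness in the Cauchy problem gives $\psi\circ R_j=\psi$ near $O_1$. In case (i) this forces $l=1$.

The sheets persist for $(s,\tau)$ near $(s_0,0)$ and define functions $G_j(b,s,\tau)$. For $j\le l$ these coincide at $\tau=0$. Fix $s$, and apply Lemma \ref{lie} to
\[
k(b,a)=\eta(b,a)\big[\ell\cdot(a-G_1(b,s,0))\big]^{i},\qquad i=1\text{ or }2,
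\]
where $\ell$ is any vector and $\eta$ is any smooth function supported near the graph of $G_1$ over $Q$. We take $i=1$ for type (I) and $i=2$ for types (II) and (III). This gives, respectively,
\[
\sum_{j=1}^l\p_0G_j=0,\qquad\qquad\sum_{i,j=1}^2c_{ij}\,(\ell\cdot\p_iG_1)(\ell\cdot\p_jG_1)=0.
\]
The second identity holds for all $\ell$. So $\p_1G_1$ or $\p_2G_1$ vanishes on a nonempty open set of points $(b,s)$.

Let $v=\sum_{j\le l}\zeta\circ R_j$ for type (I), and let $v$ be the corresponding $\chi_i$ for the other types. Then, on an open set of $(b,s)$, the function $G_1$ is stationary under the variation $\psi+\varepsilon v$. For type (I) we use here that the densities are invariant under the $R_j$.

Let $x(b,s,\varepsilon)$ parametrize the first sheet of $\{\psi+\varepsilon v=s\}$. Both fundamental forms are stationary at $\varepsilon=0$. By uniqueness for the linearized Gauss--Weingarten equations, $\p_\varepsilon x=-Z_s(x)$ for a Killing field $Z_s$, which depends smoothly on $s$. Differentiating $(\psi+\varepsilon v)(x)=s$, and using that $p$ is stationary, we obtain
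\[
v=Z_s\psi,\qquad\p_Nv=\p_N(Z_s\psi)\qquad\text{on the sheet at level }s.
\]
Differentiate the first identity in $s$ and use the second. It follows that $dZ_s/ds$ is tangent to the sheet. A tangent Killing field annihilates the invariant coordinates $b$, so it vanishes on the sheet and is therefore zero. Thus $Z_s=Z$ is constant and $v=Z\psi$ on an open set. This settles type (I).

For types (II) and (III) we obtain $m_i=L\chi_i=0$ on an open set, and hence $\chi_i=0$ there by \eqref{eig}. Since $\chi_i$ is analytic away from the poles, it vanishes almost everywhere in $\Omega$. This contradicts its definition.
\end{proof}

\section{Hyperbolicity and Transversality}

With these tools we can complete the proof of Theorem \ref{main}.

\medskip\noindent\textbf{Part I. Generic Properties of Equilibria}

\begin{lemma}\label{gen}
For generic $f$ the following hold.\\
(P1) Every equilibrium is hyperbolic.\\
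(P2) Every critical point $x\in\Omega$ of an equilibrium $\psi$ is nondegenerate, and different pairs $(\psi,x)$ have different critical values $\psi(x)$.\\
(P3) The eigenvalues of each equilibrium are simple, and the ratio of a positive one to a negative one is irrational.\\
(P4) No eigenfunction of $\psi$ vanishes at a critical point of $\psi$ in $\Omega$.
\end{lemma}
\begin{proof}
(P1). Cover the pairs $(f,\psi)$ by countably many Lyapunov--Schmidt neighborhoods. In each of them the nonhyperbolic equilibria are described by finite-dimensional equations $G(f,y)=0$, $\det G_y(f,y)=0$, which are analytic in $y$. If (P1) fails on a non-meager set, Lemma \ref{sec} gives a branch of nonhyperbolic equilibria. On a smaller open set the kernel has constant dimension, and we choose a smooth family $0\ne\zeta_f\in\ker\cL$. By \eqref{dot}, identity \eqref{pers} holds with $\Theta=0$.

Lemmas \ref{cong} and \ref{rigid}, together with analyticity, give $\zeta_f=Z_f\psi_f$ in $\Omega$ for generic $f$. Near an $f$ at which $\psi$ is asymmetric, the map $Z\mapsto Z\psi_f$ is injective. By continuity the identity then holds for all nearby $f$, with $Z_f\ne0$ smooth. This contradicts Lemma \ref{kill}.

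The hyperbolic pairs $(f,\psi)$ are covered by countably many branches. For the remaining properties it is therefore enough to consider one or two hyperbolic branches.

(P2). If degenerate critical points occur on a non-meager set, Lemma \ref{sec} gives smooth families of points $x$ and unit vectors $\xi$ with $\nabla\psi(x)=0$ and $\nabla^2\psi(x)\xi=0$. Differentiation yields $\xi\cdot\nabla\dot\psi(x)=0$. In the same way, equality of two critical values on a non-meager set leads to $\dot\psi(x)=\dot{\tilde\psi}(\tilde x)$. In both cases $\langle T,\dot\psi\rangle=0$ for all $f$ and $h$, where $T=\xi\cdot\nabla\delta_x$ or $T=\delta_x-\delta_{\tilde x}$, on one or two copies of $\Omega$.

Hence $\zeta=\cL^{-1}T$ satisfies \eqref{pers} with $\Theta=0$. By Lemma \ref{rigid} and analyticity, for some $f$ and on one of the copies, $\zeta-Z\psi$ is supported at the poles. But $L$ maps a nonzero distribution with finite support to one of order at least two, whereas $T$ is nonzero and of order at most one on each copy. This is a contradiction.

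(P3). For a given $\Theta$, let $\zeta$ solve \eqref{zeta}. By \eqref{dot},
\begin{equation}\label{conv}
\int_\Omega\big(h(\psi)\zeta+h'(\psi)\Theta\big)dx=\int_\Omega\big(h'(\psi)+f''(\psi)\dot\psi\big)\Theta\,dx-\langle T,\dot\psi\rangle.
\end{equation}
The ordered eigenvalues are continuous in $f$. So it suffices to show that no single relation between them, of the kind excluded by (P3), holds on an open set.

Suppose that two of them coincide on an open set. On a smaller one the multiplicity is constant, and there are smooth $X$-orthonormal eigenfunctions $\chi_1,\chi_2$. Differentiating the eigenvalue equation gives $\int_\Omega(h'(\psi)+f''(\psi)\dot\psi)\chi_1\chi_2\,dx=0$. By \eqref{conv} with $T=0$, this is \eqref{pers} of type (II).

For simple eigenvalues and $\|\chi_i\|_X=1$ we have $\dot\lambda_i=\int_\Omega(h'(\psi)+f''(\psi)\dot\psi)\chi_i^2\,dx$. A relation $\lambda_1+r\lambda_2=0$ on an open set, with rational $r>0$, therefore gives \eqref{pers} of type (III). Both cases are excluded by Lemmas \ref{cong} and \ref{rigid}.

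(P4). Otherwise, on an open set of $f$, there are a smooth eigenfunction $\chi_1$ with simple eigenvalue $\lambda$ and a smooth nondegenerate critical point $x$ such that $\chi_1(x)=0$. This is the solvability condition for $(\cL-\lambda K)\chi_2=\delta_x$. Choose the solution with $(\chi_1,\chi_2)_X=0$. Testing the differentiated eigenvalue equation with $\chi_2$ gives
\[
\dot\chi_1(x)=-\int_\Omega\big(h'(\psi)+f''(\psi)\dot\psi\big)\chi_1\chi_2\,dx.
\]
On the other hand, differentiating $\chi_1(x)=0$ and $\nabla\psi(x)=0$ gives $\dot\chi_1(x)=\xi\cdot\nabla\dot\psi(x)$, where $\xi=(\nabla^2\psi(x))^{-1}\nabla\chi_1(x)$. By \eqref{conv} with $T=\xi\cdot\nabla\delta_x$, identity \eqref{pers} holds with type (II). This is again impossible.
\end{proof}

\noindent\textbf{Part II. Transversality}

We use the following consequence of Hironaka's resolution of singularities, see \cite{At}, \cite[Chapter 7]{AGV} and \cite{Gr}. Let $w\not\equiv0$ and $\varrho$ be analytic near a point of $\R^{n+1}$ at which $w$ vanishes. If $\phi$ is smooth and supported close enough to this point, then as $k\to+\infty$
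\begin{equation}\label{osc}
\int_{\{\varrho>0\}}e^{ikw}\phi\ \sim\ \sum_r\sum_{j=0}^{n}C_{r,j}\,k^{-r}(\log k)^j,
\end{equation}
where $r$ runs through positive rational numbers with a common denominator. (One resolves the product $w\varrho$, which reduces the integral to integrals over orthants with monomial phases.)

\begin{lemma}\label{mel}
Let $f$ satisfy (P1)--(P4). Let $u$ be a connecting orbit and let $q\not\equiv0$ be a bounded solution of \eqref{adj}. Then there is $h\in\cF$ with
\[
\int_\R\int_\Omega h(u)\,q\,dx\,dt\ne0.
\]
\end{lemma}
\begin{proof}
Suppose not. Since $q$ is integrable, the integral vanishes for every continuous complex-valued $h$.

Let $s_*$ be a value of largest modulus among those taken by $\psi_-$ and $\psi_+$. By \eqref{max} and (P2), it is taken by only one of them, and only at one point $x_*\in\Omega$, which is a nondegenerate critical point. We may assume that this equilibrium is $\psi=\psi_+$. In the other case we reverse time, which only exchanges the two signs $\epsilon$ in Lemma \ref{asym}. Applying that lemma to $u_t$ and to $q$, we obtain
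\begin{equation}\label{tail}
u-\psi=e^{-\lambda t}(\varphi+o(1)),\qquad q=e^{-\lambda't}(\chi+o(1))\qquad(t\to+\infty).
\end{equation}
The remainders tend to zero with all derivatives. Here $\lambda,\lambda'>0$, and $\varphi,\chi$ are eigenfunctions of $\psi$ whose eigenvalues have moduli $\lambda,\lambda'$ and opposite signs. By (P3) the number $\rho=\lambda'/\lambda$ is irrational, and by (P4) we have $\varphi(x_*)\chi(x_*)\ne0$.

Choose a ball $O\Subset\Omega$ about $x_*$ on whose closure $\varphi\ne0$ and $\psi$ has no other critical point. Choose $t_0$ so large that $u_t\ne0$ on $\overline O\times[t_0,\infty)$. We also require that $u$ stay away from $s_*$ for $t\le-t_0$, and for $t\ge t_0$ outside a smaller concentric ball. Let $\vartheta(t)$ be smooth, equal to $0$ for $t\le t_0$ and to $1$ for $t\ge t_0+1$. Let $\eta$ be a cutoff function with sufficiently small support, equal to one near $s_*$. We take $h(s)=\eta(s)e^{ik(s-s_*)}$ and write
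\[
0=\iint(1-\vartheta)h(u)q+\iint\vartheta\,h(u)q=:J_0(k)+J_1(k).
\]

In $J_1$ only $x\in O$ contributes, and we may replace $t$ by the variable $\sigma=|u(x,t)-\psi(x)|$. This gives
\[
J_1(k)=\int_Oe^{ik(\psi(x)-s_*)}\int_0^\infty\sigma^{\rho-1}g(x,\sigma)e^{\pm ik\sigma}\,d\sigma\,dx,
\]
where the sign is that of $\varphi$ and $g$ has compact support in $O\times[0,\infty)$. Put $g_0=\lambda^{-1}\eta(\psi)\chi|\varphi|^{-\rho}$. By \eqref{tail}, every derivative $\p_x^\gamma(\sigma\p_\sigma)^j(g-g_0)$ is bounded and tends to zero uniformly as $\sigma\to0$.

Rescale $\sigma$ by $k$, split the inner integral with a cutoff near $\sigma=1$, and integrate by parts more than $\rho$ times in the unbounded piece. Dominated convergence gives
\[
k^\rho\int_0^\infty\sigma^{\rho-1}g\,e^{\pm ik\sigma}d\sigma\ \longrightarrow\ g_0\,e^{\pm i\pi\rho/2}\int_0^\infty\sigma^{\rho-1}e^{-\sigma}d\sigma\qquad\text{in }C_c^\infty(O).
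\]
Since $g_0(x_*)\ne0$, the stationary phase formula at $x_*$ shows that
\begin{equation}\label{irr}
k^{\rho+n/2}J_1(k)\ \text{ has a finite nonzero limit as }k\to+\infty.
\end{equation}

The amplitude in $J_0$ is smooth and has compact support in $\overline\Omega\times\R$. The phase $u-s_*$ is nonconstant, and analytic up to the boundary by Lemma \ref{ana}. If the support of $\eta$ is small enough, a partition of unity near $\{u=s_*\}$ expresses $J_0$ as a finite sum of integrals of the form \eqref{osc}. So either $J_0$ decays faster than every power of $k$, or it is asymptotic to $Ck^{-r}(\log k)^j$ with $C\ne0$ and $r$ rational. As $\rho+n/2$ is irrational, this is incompatible with \eqref{irr} and $J_0=-J_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{open}, only (ii) remains. Let $\psi_-,\psi_+$ be distinct hyperbolic branches on $\cU$. With $\vartheta$ as above, put $\bar u_f=(1-\vartheta)\psi_-+\vartheta\psi_+$. Consider the smooth map
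\[
\Psi:\cU\times\mathbb E\to\mathbb F,\qquad\Psi(f,w)=u_t+Au+\iota f(u),\quad u=\bar u_f+w.
\]
Its zeros are the connecting orbits from $\psi_-$ to $\psi_+$. At a zero, $D_w\Psi$ is the Fredholm operator \eqref{fred}, and
\[
D_f\Psi\,h=(\p_t+A(t))\dot{\bar u}+\iota h(u).
\]
The pairing of this expression with a bounded solution $q$ of \eqref{adj} is $\iint h(u)q$, because $q$ decays exponentially. By Lemma \ref{mel}, $D\Psi$ is onto at every zero for which $f$ satisfies (P1)--(P4).

The zeros at which $D\Psi$ is onto form a separable smooth Banach manifold, and its projection to $\cU$ is a Fredholm map. By the Sard--Smale theorem \cite{Sm}, a generic $f$ is a regular value. If such an $f$ also satisfies (P1)--(P4), then $D_w\Psi$ is onto at all zeros of $\Psi(f,\cdot)$. This means that all connections from $\psi_-$ to $\psi_+$ are transversal.

Countably many pairs of branches suffice. By Lemma \ref{gen}, a generic $f\in f_0+\cF$ therefore belongs to $\mathcal M$, and (ii) follows from Baire's theorem.
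\end{proof}

\begin{remark}\label{ball}
Assumption (\textbf{D1}) cannot be omitted. Let $\Omega$ be a ball and $f_*(u)=\lambda(u^3-u)$ with $\lambda$ large. There are a positive and a negative equilibrium, and every nonzero equilibrium of one sign is linearly stable. The zero equilibrium has Morse index at least two. So does every radial equilibrium that changes sign, because the functions $\p_{x_i}\psi$ vanish on an interior sphere.

Suppose that Morse--Smale nonlinearities converged to $f_*$ in $C^1$. Their equilibria would all be radial, since otherwise a rotation gives an element of $\ker\cL$. By the Morse inequalities, each would eventually have an equilibrium of index one. A limit of these would be a radial equilibrium for $f_*$ whose first two eigenvalues satisfy $\lambda_1\le0\le\lambda_2$, and there is none. The same argument applies to \eqref{heat}.
\end{remark}

\section{The Semilinear Heat Equation}

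We now prove Theorem \ref{main2}, assuming only (\textbf{D1}). Take $X=L^2(\Omega)$, $V=H^1_0(\Omega)$, and let $K$ and $\iota$ be the identity. The operator $\cL$ is now $L$ with the Dirichlet condition, so eigenfunctions satisfy $L\chi=\lambda\chi$. The phase space is $X^{4/5}\subset C(\overline\Omega)$. In \eqref{fred} we replace $X^{-1/3},X^{2/3}$ by $X,X^1$.

The results of Section 2 remain true in these spaces, with the a priori bounds now coming from the maximum principle. Lemma \ref{ana} gives analyticity in the interior. This suffices for Lemma \ref{mel}, because $s_*\ne0$ and so $\eta(u)$ vanishes near $\Gamma$.

For type (I), Section 4 uses the boundary condition only through \eqref{max} and the elliptic estimates in Lemma \ref{sep}. So Lemma \ref{rigid} holds for type (I). It still holds if $\zeta$ has boundary values in a fixed finite-dimensional space of smooth functions, since this adds only finitely many conditions to $\cF'$.

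It remains to replace Lemma \ref{cong}, Lemma \ref{kill}, and the exclusion of types (II) and (III). The three lemmas below do this, and Section 5 then applies without change.

We start with an observation. Let $Z\ne0$ be a Killing field with $Z\psi=0$ on $\Gamma$. By (\textbf{D1}), the set $\{Z\cdot\nu\ne0\}\subset\Gamma$ is nonempty. On this set
\begin{equation}\label{over}
\nabla\psi=0,\qquad\p_\nu(Z\psi)=f(0)\,Z\cdot\nu\ne0.
\end{equation}
In particular, no Killing field $Z\ne0$ annihilates an equilibrium. Thus Lemma \ref{rigid}(ii) is always available.

\begin{lemma}\label{cong2}
Lemma \ref{cong} holds for problem \eqref{heat}.
\end{lemma}
\begin{proof}
Suppose the contrary. As before, we obtain a smooth family $R_f\ne\id$ and a component $D\ne\Omega$ of $\Omega\cap R_f^{-1}\Omega$ on which $\tilde\psi=\psi\circ R_f$. After shrinking $\cU$, there is a connected open piece $\Gamma_1\subset\Gamma$ such that $S_f=R_f^{-1}\Gamma_1\subset\Omega\cap\p D$ for all $f$. Then $\tilde\psi_f=0$ on $S_f$.

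After shrinking $\Gamma_1$ and $\cU$ again, either $\nabla\tilde\psi_f\ne0$ on $S_f$ for all $f$, or $\nabla\tilde\psi_f=0$ on $S_f$ for all $f$. In the second case the second normal derivative equals $f(0)\ne0$. In both cases $S_f$ lies in the boundary of a nodal domain $P$ of $\tilde\psi_f$.

Differentiating $\tilde\psi_f\circ R_f^{-1}=0$ on $\Gamma_1$, we find that for each $h$ there is a Killing field $Z$ with
\begin{equation}\label{onS}
\dot{\tilde\psi}=Z\tilde\psi\qquad\text{on }S_f.
\end{equation}
In the rest of the proof $\cL$ refers to $\tilde\psi$. Let $\mathcal W_f$ be the space of restrictions to $S_f$ of the functions $\varphi+Z\tilde\psi$, where $\varphi\in\ker\cL$ and $Z$ is a Killing field. Shrink $\cU$ so that $\ker\cL$ and $\mathcal W_f$ have constant dimensions, and fix $f$.

Let $\mathcal R$ be the set of rigid motions $R$ that map $P$ onto a nodal domain and satisfy $\tilde\psi\circ R=\tilde\psi$ on $P$. Those that preserve $P$ form a compact Lie group, which is finite by \eqref{over}. Hence $\mathcal R$ is countable. We can therefore choose more than $\dim\mathcal W_f$ distinct points $x_j=R_f^{-1}y_j\in S_f$ such that evaluation at these points is injective on $\mathcal W_f$, and no element of $\mathcal R$ maps one of them to another.

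Keep the $y_j$ fixed. Near $f$ there is a smooth family $T=\sum c_j\delta_{x_j}\ne0$ that annihilates $\mathcal W_f$. Then $\cL\zeta=T$ is solvable, and by \eqref{onS} the solution orthogonal to $\ker\cL$ satisfies \eqref{pers} with $\Theta=0$. Lemma \ref{rigid}(ii) gives
\[
\sum_i\zeta\circ R_i=Z\tilde\psi,\qquad\tilde\psi\circ R_i=\tilde\psi,\qquad R_1=\id,
\]
on an open subset of $P$. Continue these identities analytically along paths in $P$. The image of such a path under $R_i$ cannot reach $\Gamma$ or a pole, because $\tilde\psi$ vanishes there. So they hold in all of $P$. The same reasoning for $R_i^{-1}$ shows that $R_i\in\mathcal R$.

Now let $x\in P$ tend to a point $x_j$ with $c_j\ne0$. The terms with $R_ix_j=x_j$, which include the first, tend to infinity with the sign of $c_j$. All other terms, and $Z\tilde\psi$, stay bounded. This is a contradiction.
\end{proof}

\begin{lemma}
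Let $\psi$ be a branch for \eqref{heat}. There is no smooth family of Killing fields $Z_f\ne0$ such that $Z_f\psi_f=0$ on $\Gamma$ for all $f$.
\end{lemma}
\begin{proof}
Suppose that there is one. By \eqref{over}, after shrinking $\cU$, we have $\nabla\psi_f=0$ on a fixed open piece $\Gamma_1\subset\Gamma$. Hence $\p_\nu\dot\psi=0$ there. Shrink $\cU$ so that $\ker\cL$ has constant dimension, and fix a subspace of $C_c^\infty(\Gamma_1)$ of larger finite dimension. By the Fredholm alternative, on a smaller open set there is a smooth family of solutions of $L\zeta=0$ with nonzero boundary values in this subspace. Green's formula gives
\[
\int_\Omega h(\psi)\zeta\,dx=\int_\Gamma\zeta\,\p_\nu\dot\psi\,dS=0.
\]
By Lemmas \ref{cong2} and \ref{rigid}(i), $\zeta=Z'\psi$ in $\Omega$ for some $f$ and some Killing field $Z'$. Then $\zeta=0$ on $\Gamma_1$, a contradiction.
\end{proof}

For types (II) and (III), the proof of Lemma \ref{sep} does not apply as it stands, since $m_i=\lambda_i\chi_i$ is no longer smoother than $\chi_i$. We remove $m_i$ by adding a space variable.

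\begin{lemma}
For problem \eqref{heat}, if $\psi$ is asymmetric at some $f\in\cU$, then \eqref{zeta} and \eqref{pers} cannot hold with $\Theta$ of type (II) or (III).
\end{lemma}
\begin{proof}
Let $C_i(z)$ and $S_i(z)$ solve $y''=\lambda_iy$ with initial data $(1,0)$ and $(0,1)$. Then $C_i^2-\lambda_iS_i^2=1$. For $(x,z)\in\Omega\times\R$ put
\begin{gather*}
U=\psi+\tau_0\zeta+\sum_{i=1}^2\big(\tau_iC_i(z)+\tau_i'S_i(z)\big)\chi_i,\qquad M=-\Delta_{x,z}U+f(U),\\
\Lambda=\p_0+\sum_{i,j=1}^2c_{ij}\big(\p_i\p_j-\lambda_i\p_i'\p_j'\big),\qquad\p_i'=\p/\p\tau_i'.
\end{gather*}
Recall that $c_{ij}\ne0$ only if $\lambda_i=\lambda_j$. When the parameters vanish we now have $M=\p_iM=\p_i'M=\Lambda M=0$ for $i=1,2$. Also $\Lambda g(U)=g'(\psi)\zeta+g''(\psi)\Theta$, as before.

The level sets of $U$ are perturbed cylinders in $\R^{n+1}$, and we integrate over them per unit length, as follows. A translation in $z$ acts on $U$ by a linear change of the parameters. This change preserves $\Lambda$, because the tensor $C_i\otimes C_i-\lambda_iS_i\otimes S_i$ is invariant under translations. For a local functional $\cT$ with density $\omega$, the distribution
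\[
\phi\longmapsto\Lambda\int_{\{U=s\}}\omega\,\phi(z)\,dS,\qquad\phi\in C_c^\infty(\R),
\]
is therefore translation invariant. So it equals a constant times $\int\phi\,dz$, and we define $\Lambda\cT$ to be this constant.

Terms in which a derivative falls on $\phi$ contribute zero. Hence integration by parts and formula \eqref{ds} remain valid under $\Lambda$. Moreover, differentiation along $\psi+t(U-\psi)$, $0\le t\le1$, shows that $\Lambda\cS$ depends only on the variational derivatives $\cS_\Sigma$ and $\cS_p$. Identities between functionals on closed hypersurfaces, such as the Jacobi identity, may therefore still be used under $\Lambda$.

The proof of Lemma \ref{sep} now applies with test functions of compact support in $z$. Indeed $\dot\lambda_i=0$ on $\cF'$, so $\Lambda$, $C_i$ and $S_i$ do not vary, and all the terms containing $\tilde w$ vanish. Consequently Lemma \ref{lie} holds for the algebra $\fA$ of hypersurfaces in $\R^{n+1}$. Since $\delta$ commutes with restriction to cylinders $\Sigma\times\R$, each element of the algebra for $\R^n$ is the restriction of an element of the algebra for $\R^{n+1}$.

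The density $\gamma=\det\II$ in $\R^{n+1}$ belongs to $\fA$, because it is a polynomial in the quantities $\p_r^j\kappa=(-1)^jj!\,\mathrm{tr}\,\II^{j+1}$. It vanishes on $\Sigma\times\R$. Its linearization there is $-\gamma_0\,\p_z^2\xi$, where $\gamma_0$ is the product of the principal curvatures of $\Sigma=\{\psi=s\}$. The normal velocities corresponding to $\tau_i$ and $\tau_i'$ are $-C_i\chi_i/\sqrt p$ and $-S_i\chi_i/\sqrt p$. With $b$ and $a$ as in the proof of Lemma \ref{rigid}, we obtain for every smooth $k$
\[
0=\Lambda\int k(b,a)\,\gamma^2\,dS=2\int_\Sigma k(b,a)\,\frac{\gamma_0^2}{p}\sum_{i,j=1}^2c_{ij}\lambda_i\lambda_j\chi_i\chi_j\,dS.
\]
By asymmetry, $k$ can be chosen to localize this integral near any point of the first sheet, for all $s$ near $s_0$. The analytic function $\gamma_0$ does not vanish identically on any component of the compact hypersurface $\Sigma$. Hence $\sum c_{ij}\lambda_i\lambda_j\chi_i\chi_j=0$ on an open subset of $\Omega$. For either type, one of the $\chi_i$ then vanishes on an open set. By analyticity this is impossible.
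\end{proof}

This completes the proof of Theorem \ref{main2}.

\end{document}
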